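\documentclass[aps,a4paper,onecolumn,showkeys]{revtex4}
\usepackage{bm,amsmath,amssymb,amsfonts}
\begin{document}

\title{Flux tunable flat bands on arbitrary line graphs\\
and their classification in square-kagom\'{e} networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The square-kagom\'{e} ladder is known to carry a flat band whose energy follows the cosine of a
magnetic phase. We show that this is one case of an exact solution valid on every line graph,
periodic or not. Let each elementary triangle enclose a flux $\alpha\neq0,\pi$, and let all other
fluxes be arbitrary. The eigenspace at $E=-2\cos\alpha$ then has a basis of loop states, one for
each plaquette that meets a resonance condition. When no plaquette is resonant, the Green's
function at this energy connects only sites of a common plaquette. We obtain an explicit gap
around the flat band, with an optimal constant, and a closed formula for the number of levels below
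it on a surface of any genus. Transmission between two leads is exactly unity at this energy for
any disorder in the plaquette fluxes. We then determine all flat bands of the square-kagom\'{e}
ladder for all values of its three fluxes. On a line in flux space all five bands are flat, and
three of them are tunable. In the two dimensional square-kagom\'{e} lattice we prove that no other
flat band energy occurs, whether the flux is rational or irrational.
\end{abstract}
\keywords{flat band, compact localized state, line graph, Aharonov-Bohm cage}
\maketitle

\section{Introduction}
\label{intro}

Disorder can stop the spreading of a wave~\cite{anderson}, and so can interference in a perfectly
ordered network. In the second case the amplitude vanishes outside a finite cluster, and the
translates of this \textit{compact localized state} (CLS) form a \textit{flat band}
(FB)~\cite{suther,review}. Line graphs, such as the kagom\'{e}, checkerboard and square-kagom\'{e}
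lattices, are a standard source of examples. With unit hopping their Hamiltonian factorizes as
$H+2=B^\dagger B$, and the kernel of $B$ is a FB at $E=-2$~\cite{mielke,kollar}. On the kagom\'{e}
lattice this band touches a dispersive one, and its plaquette states on a torus are neither
independent nor complete~\cite{bergman}.

The factorization tolerates magnetic phases as long as the elementary triangles are free of
flux~\cite{reff}. It fails otherwise, and a uniform field in general broadens the FB~\cite{aoki}.
Flat bands with flux in the triangles have nevertheless been found in particular lattices. Nandy
and Mukherjee~\cite{source} attached a phase $\theta$ to the bonds of each square of the
square-kagom\'{e} ladder and obtained a tunable FB at $E=-2\cos\theta$. The same band appears in a
related ribbon~\cite{nandy}. The kagom\'{e} lattice has flat bands at special
fluxes~\cite{hastings,green,kerdelhue}, and a Chambers formula gives a test for them at rational
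flux~\cite{helffer}. Zhou and Bansil~\cite{zhou} recently found ring states and flat bands on the
star lattice at a discrete set of triangle fluxes. For the two dimensional square-kagom\'{e}
lattice, the zero field FB and the Hofstadter diagram were studied in Ref.~\cite{mizoguchi}.

In this article we solve the problem at the energy $-2\cos\alpha$ on all line graphs with triangle
flux $\alpha$. No periodicity is assumed, and the remaining fluxes are arbitrary. Loop states of
the kind we use occur in the works just mentioned. What we add is that they are always independent
and complete, together with the exact Green's function, an explicit gap and an exact count of the
levels below the band. Our second aim is to find \textit{all} flat bands of the square-kagom\'{e}
ladder and of its two dimensional parent.

The method combines two existing ideas. Three resonators coupled with a suitable phase act as a
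circulator~\cite{koch}, and a network of ideal circulators falls apart into closed
loops~\cite{delplace}. We show that at the energy $-2\cos\alpha$ the tight-binding problem is
exactly such a network. The use of a unitary network operator, and of its phases to count levels,
is borrowed from the theory of quantum graphs~\cite{kottos}, where cyclic vertex scattering has
also been studied~\cite{exner}.

Section~\ref{model} defines the model and decouples it. Section~\ref{spectral} derives the results
for general line graphs, and Sec.~\ref{flux} treats the square-kagom\'{e} networks.
Section~\ref{expt} comments on experiments, and Sec.~\ref{conclu} is a summary.

\section{Model and Hamiltonian}
\label{model}

Let $\Gamma$ be a connected simple graph, finite or infinite, whose vertices have bounded degrees
$d_v\geq2$. The \textit{sites} of our network are the edges of $\Gamma$. The $d_v$ sites that meet
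at a vertex $v$ form a \textit{cluster}, so each site lies in two clusters. The on-site energies
are zero. The Hamiltonian $H$ is Hermitian, and the amplitude $H_{yx}$ for a hop from $x$ to
$y\neq x$ has modulus one if the two sites share a cluster and vanishes otherwise.

We fix a cyclic order of the sites in each cluster, anticlockwise if $\Gamma$ is drawn in the
plane. Fluxes are measured as phases, with $2\pi$ for one flux quantum, and $\equiv$ means equality
modulo $2\pi$. Our only assumption on the magnetic field is
\begin{equation}
H_{xw}H_{wy}H_{yx}=z:=e^{i\alpha}
\label{triangle}
\end{equation}
whenever $x,y,w$ are three sites of one cluster taken in cyclic order. For corner sharing
triangles this says that every triangle encloses the flux $\alpha$. For a cluster of two sites it
says nothing. It holds on the kagom\'{e}, star, checkerboard and square-kagom\'{e} lattices in any
uniform perpendicular field. We leave aside the classical case $\sin\alpha=0$. Complex conjugation
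reverses all fluxes, so we may take $0<\alpha<\pi$. We write
\begin{equation}
E_\alpha=-2\cos\alpha,\qquad \kappa=\sin\alpha>0,\qquad M=H-E_\alpha .
\end{equation}

Split each site $x$ into two \textit{half-sites} $(v,x)$ and $(u,x)$, one in each of its clusters.
Let $J$ exchange the two halves of every site, and let $P$ add their amplitudes. Let $h$ be the
block diagonal operator on half-sites whose block at $v$ is the hopping matrix of that cluster, and
put $K=h+\cos\alpha$. Then
\begin{equation}
PP^\dagger=2,\qquad P^\dagger P=1+J,\qquad JP^\dagger=P^\dagger,\qquad M=PKP^\dagger .
\label{basic}
\end{equation}
Define a unitary shift by $S|v,x\rangle=H_{x'x}|v,x'\rangle$, where $x'$ follows $x$ in the cluster
$v$. We claim that
\begin{equation}
W:=(K-i\kappa)(K+i\kappa)^{-1}=\bar z\,S .
\label{circ}
\end{equation}

To see this, number the sites of a cluster $1,\dots,d$ and choose a gauge with $h_{k1}=z$ for
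$k>1$. Equation~\eqref{triangle} then gives $h_{kj}=z$ for all $k>j$. Row $k$ of $K+i\kappa=h+z$
consists of $k$ entries $z$ followed by $d-k$ entries $\bar z$. Row $k$ of $K-i\kappa=h+\bar z$
consists of $k-1$ entries $z$ followed by entries $\bar z$. Thus row $k$ of the second matrix is
row $k-1$ of the first for $k\geq2$, and its first row is $\bar z^2$ times row $d$ of the first.
The nonzero elements of $\bar zS$ are $(\bar zS)_{k,k-1}=1$ and $(\bar zS)_{1d}=\bar z^2$. This
proves Eq.~\eqref{circ}, which is gauge covariant.

Now set $U=JW$. It moves $(v,x)$ to $(u,x')$, where $u$ is the other cluster of $x'$. We call the
orbits of this permutation \textit{plaquettes}. They are the faces of $\Gamma$ on the oriented
surface defined by the cyclic orders. In the plane a bounded face is traversed clockwise, and the
outer boundaries also count as plaquettes. A finite plaquette $f$ has a length $\ell_f\geq3$, and
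its flux $\phi_f$ is defined by writing the product of the hopping amplitudes along the orbit as
$e^{-i\phi_f}$. We define its \textit{detuning} by
\begin{equation}
\delta_f\equiv-\phi_f-\ell_f(\alpha+\pi),\qquad 0\leq\delta_f<2\pi ,
\label{detune}
\end{equation}
and call $f$ \textit{resonant} if $\delta_f=0$. On $f$ the operator $-U$ is a cyclic shift with
$(-U)^{\ell_f}=e^{i\delta_f}$. Its eigenvalues there are $e^{i\vartheta}$, with
\begin{equation}
\vartheta=\frac{\delta_f+2\pi m}{\ell_f},\qquad m=0,\dots,\ell_f-1 .
\label{phases}
\end{equation}

The definition of $W$ gives
\begin{equation}
(1+U)(K+i\kappa)=(1+J)K+i\kappa(1-J).
\label{master}
\end{equation}
With $Z=(K+i\kappa)P^\dagger$, Eqs.~\eqref{basic} and \eqref{master} yield
\begin{equation}
(1+U)Z=P^\dagger M,\qquad PZ=M+2i\kappa .
\label{inter}
\end{equation}
These relations connect $H$ to an operator that does not couple different plaquettes. All the
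operators in them have finite range, so they hold on arbitrary wave functions, normalizable or not.

\section{Spectral analysis}
\label{spectral}

\subsection{Construction and completeness of the compact localized states}

Suppose $M\psi=0$. By Eq.~\eqref{inter}, $\xi=Z\psi$ obeys $U\xi=-\xi$ and $P\xi=2i\kappa\psi$.
Conversely, suppose $U\xi=-\xi$ and put $\chi=(K+i\kappa)^{-1}\xi$. Equation~\eqref{master} gives
\[
(1+J)K\chi+i\kappa(1-J)\chi=0 .
\]
The first term is even under $J$ and the second is odd, so both vanish. The second gives
$\chi=P^\dagger\psi$ for some $\psi$, and the first then gives $M\psi=0$, with $\xi=Z\psi$. Hence
$P$ maps the solutions of $U\xi=-\xi$ bijectively onto those of $M\psi=0$, and its inverse is
$Z/2i\kappa$.

The equation $U\xi=-\xi$ says that the amplitude is multiplied by $-e^{-i\alpha}H_{x'x}$ at each
step along a plaquette. Up to a factor it has one nonzero solution $\xi_f$ on each resonant
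plaquette and on each infinite plaquette, and none on the others. We call $P\xi_f$ the
\textit{loop state} of $f$. On an infinite plaquette $\xi_f$ has constant modulus and is not
normalizable. Since $P$ and $Z$ are bounded, we have proved the following.

\medskip\noindent
\textbf{Result 1.} \textit{Every solution of $H\psi=E_\alpha\psi$ is a unique superposition of the
loop states of the resonant and the infinite plaquettes. The normalized loop states of the resonant
plaquettes form a Riesz basis of the normalizable solutions. In particular, the degeneracy of
$E_\alpha$ equals the number of resonant plaquettes.}
\medskip

Unlike the zero field band of Ref.~\cite{bergman}, this one has no linear relation among its
plaquette states and needs no additional states winding around the sample.

In the ladder of Ref.~\cite{source} the bond phases put a flux $4\theta$ in each square and
$-\theta$ in each triangle. Every square is therefore resonant for every $\theta$, which explains
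the band found there. For the kagom\'{e} lattice in a uniform field $\phi_f=6\alpha$, and resonance
means $12\alpha\equiv0$. This includes the flat bands at $-\sqrt3$ and $-1$ of
Ref.~\cite{kerdelhue}. For the star lattice with no net flux, $\ell_f=12$ and $\phi_f=-2\alpha$.
Resonance means $10\alpha\equiv0$, which gives the golden ratio energies of Ref.~\cite{zhou}.

\subsection{Green's function and isolation of the band}

Assume now that all plaquettes are finite. Put $\delta_f^+=\delta_f$ if $f$ is not resonant and
$\delta_f^+=2\pi$ if it is, and define
\begin{equation}
\Delta_+=2\kappa\,\inf_f\tan\frac{\delta_f^+}{2\ell_f},\qquad
\Delta_-=2\kappa\,\inf_f\tan\frac{2\pi-\delta_f}{2\ell_f}.
\label{gaps}
\end{equation}
We suppose that both are positive. This is automatic for a finite network, and for a periodic
network with a periodic flux pattern, whatever the total flux per cell.

Let $\Pi$ project on the kernel of $1+U$. Let $C$ be the Hermitian operator that equals
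$\cot(\vartheta/2)$ on each eigenvector in Eq.~\eqref{phases} with $\vartheta\neq0$, and zero on
that kernel. It does not couple different plaquettes. On $f$ the smallest nonzero $\vartheta$ is
$\delta_f^+/\ell_f$ and the largest is $2\pi-(2\pi-\delta_f)/\ell_f$. Hence
$-2\kappa/\Delta_-\leq C\leq2\kappa/\Delta_+$, and since $PP^\dagger=2$,
\begin{equation}
G:=\frac{PCP^\dagger}{4\kappa}\qquad\text{satisfies}\qquad
-\frac1{\Delta_-}\leq G\leq\frac1{\Delta_+}.
\label{green}
\end{equation}

The identity $[1+i\cot(\vartheta/2)](1-e^{i\vartheta})=2$ gives $(1+iC)(1+U)=2(1-\Pi)$. We multiply
the first relation of Eq.~\eqref{inter} by $P(1+iC)$ and use the second, obtaining
\[
2M+4i\kappa-2P\Pi Z=2M+4i\kappa\,GM,\qquad\text{that is,}\qquad
GM=1-\frac{P\Pi Z}{2i\kappa}.
\]
By Result~1 the range of $P\Pi$ lies in $\ker M$. If $\Pi_\perp$ projects on the orthogonal
complement of $\ker M$, it follows that $\Pi_\perp G\Pi_\perp M=\Pi_\perp$. So $M$ has the bounded
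inverse $\Pi_\perp G\Pi_\perp$ on that complement, and this inverse obeys the bounds in
Eq.~\eqref{green}.

\medskip\noindent
\textbf{Result 2.} \textit{The interval $(E_\alpha-\Delta_-,\,E_\alpha+\Delta_+)$ contains no
spectrum of $H$ except possibly $E_\alpha$ itself. If no plaquette is resonant, then
$(H-E_\alpha)^{-1}=G$, and this Green's function vanishes between any two sites that do not lie on
a common plaquette. If all plaquettes are resonant and have length at most $\ell$, the flat band is
separated from the rest of the spectrum by at least}
\begin{equation}
2\sin\alpha\,\tan(\pi/\ell).
\label{sharp}
\end{equation}

The constant in Eq.~\eqref{sharp} cannot be increased. Take a ring with an even number $\ell\geq4$
of sites and no flux. All its clusters have two sites, so we may choose $\alpha=2\pi/\ell$, which
makes both plaquettes resonant. The level $-2$ lies at the distance
$2-2\cos\alpha=2\sin\alpha\tan(\pi/\ell)$ from $E_\alpha$.

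\subsection{Number of levels below the band}

Let $\Gamma$ be finite, with $N_v$ vertices, $n$ edges and $N_f$ plaquettes. Its genus $g$ is given
by $N_v-n+N_f=2-2g$. We want the number $N_<$ of eigenvalues of $H$ strictly below $E_\alpha$.
Write $\mathcal A(X)$ for the sum of the principal arguments of the eigenvalues of a matrix $X$.

For the moment let $K$ be \textit{any} Hermitian matrix on the $2n$ half-sites. For $s>0$ put
$K_s=K+is$ and $W_s=(K_s-i\kappa)(K_s+i\kappa)^{-1}$, so that $\|W_s\|<1$.
Equation~\eqref{master} holds with $K_s$ and $JW_s$ in place of $K$ and $U$. Its right side is block
triangular with respect to the even and odd subspaces of $J$, with diagonal blocks
$PK_sP^\dagger$ and $2i\kappa$. Therefore
\[
\det(1+JW_s)\,\det(K_s+i\kappa)=(2i\kappa)^n\det(PKP^\dagger+2is).
\]
Taking arguments gives
\begin{equation}
\mathcal A(PKP^\dagger+2is)+\frac{n\pi}2=\mathcal A(1+JW_s)+\mathcal A(K_s+i\kappa)
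\label{arg}
\end{equation}
modulo $2\pi$. The eigenvalues of $1+JW_s$ lie in the open right half plane, and those of the other
two matrices lie in the open upper half plane. Both sides are thus continuous in $(K,s)$. At $K=0$,
$s=\kappa$ both equal $n\pi$, so Eq.~\eqref{arg} holds exactly.

If $1+JW_0$ is invertible, so is $PKP^\dagger$. Letting $s\to0$, we find that the number $N(K)$ of
negative eigenvalues of $PKP^\dagger$ satisfies
\begin{equation}
\pi N(K)+\frac{n\pi}2=\mathcal A(1+JW_0)+\mathcal A(K+i\kappa).
\label{arg0}
\end{equation}

Return to $K=h+\cos\alpha$, and suppose first that no plaquette is resonant. For
$0<\vartheta<2\pi$ we have $\arg(1-e^{i\vartheta})=(\vartheta-\pi)/2$. By Eq.~\eqref{phases}, the
plaquette $f$ contributes $(\delta_f-\pi)/2$ to $\mathcal A(1+U)$. Next, an eigenvalue of
$K+i\kappa$ with argument $\gamma\in(0,\pi)$ corresponds to the eigenvalue $e^{-2i\gamma}$ of $W$.
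On a cluster of $d$ sites $W$ is a cyclic shift with $W^d=\bar z^2$, so
$\gamma=(\alpha+\pi m)/d$ with $m=0,\dots,d-1$. The cluster therefore contributes
$\alpha+\pi(d-1)/2$. Using $\sum_vd_v=2n$ in Eq.~\eqref{arg0}, we obtain
\begin{equation}
N_<=g-1+\frac{\alpha}{\pi}N_v+\frac1{2\pi}\sum_f\delta_f .
\label{count}
\end{equation}

Now suppose that $r$ plaquettes are resonant. Since $1$ is not an eigenvalue of $W$, the Hermitian
matrix $K^\eta=i\kappa(1+e^{i\eta}W)(1-e^{i\eta}W)^{-1}$ tends to $K$ as $\eta\to0$. Replacing $K$
by $K^\eta$ shifts every $\vartheta$ by $\eta$, so Eq.~\eqref{arg0} applies for small $\eta\neq0$.
Each of the $r$ phases $\vartheta=0$ contributes $\mp\pi/2$ as $\eta\to0^\pm$. Thus $N(K^\eta)$
equals the right side of Eq.~\eqref{count} for small $\eta>0$, and exceeds it by $r$ for small
$\eta<0$. By Result~1, $M$ has exactly $r$ zero eigenvalues, so both numbers lie between $N_<$ and
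$N_<+r$. The smaller one must be $N_<$.

\medskip\noindent
\textbf{Result 3.} \textit{For every finite network and every flux pattern obeying
Eq.~\eqref{triangle}, the number of levels strictly below $-2\cos\alpha$ is given by
Eq.~\eqref{count}.}
\medskip

As a check, take the kagom\'{e} lattice on a torus with $\alpha=\pi/4$ and hexagon flux $\pi/2$.
All hexagons are resonant. For every twelve sites there are four states at $E_\alpha$ and, by
Eq.~\eqref{count}, two below it. This is the band ordering observed by Hastings~\cite{hastings}.

The formula also gives the Hall response. Take a periodic planar network with $v_0$ clusters per
cell, a periodic flux pattern, and plaquettes that are all finite and nonresonant. By Result~2,
$E_\alpha$ lies in a gap. Apply Eq.~\eqref{count} to a large simply connected patch of plaquettes,
whose outer face contributes less than one. The number of states per cell below the gap is then
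\[
\nu=\frac{\alpha}{\pi}v_0+\frac1{2\pi}\sum_{f\in\text{cell}}\delta_f .
\]
The total flux per cell is $\Phi=\sum_f\phi_f+\alpha\sum_v(d_v-2)$, and $\sum_f\ell_f=\sum_vd_v$.
Equation~\eqref{detune} therefore gives $d\nu=-d\Phi/2\pi$. St\v{r}eda's formula~\cite{streda}
states that $|\sigma_{xy}|=(e^2/h)\,|2\pi\,\partial\nu/\partial\Phi|$ in a gap, with $h$ here the
Planck constant. So the gap at $E_\alpha$ always carries one quantum of Hall conductance. For the
kagom\'{e} lattice with no net flux this is the result of Ref.~\cite{ohgushi}.

\subsection{Transmission characteristics}

Attach two semi-infinite chains with unit hopping to the outer boundary of a finite planar network,
in such a way that the whole system is again of the type defined in Sec.~\ref{model}. A chain is
the line graph of a path. For the square-kagom\'{e} ladder it is therefore enough to join a lead to
the apex of each of the two end triangles.

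The system has exactly two infinite plaquettes. Each enters along one lead, follows one side of the
sample and leaves along the other lead. In both leads its loop state is a single plane wave of unit
modulus, with wave number $\pi-\alpha$ in the direction of travel. One of these waves is incoming
and the other outgoing, and there is no reflected wave. By Result~1, any solution at $E_\alpha$ is a
combination of these two states and of states that vanish in the leads.

\medskip\noindent
\textbf{Result 4.} \textit{The transmission coefficient at $E=-2\cos\alpha$ equals one, for any
size of the sample and any plaquette fluxes.}
\medskip

In particular, for $\sin\theta\neq0$ the tunable FB of Ref.~\cite{source} lies exactly at an energy
of perfect transmission. Random flux in the squares removes the loop states but leaves the
transmission unchanged.

\section{Effect of magnetic flux on square-kagom\'{e} networks}
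\label{flux}

A particular network may also have flat bands away from $E_\alpha$. We now find all of them for the
two square-kagom\'{e} geometries. In this section $\alpha$ is not restricted to $(0,\pi)$.

\subsection{Dispersion relation and caging of the ladder}

The ladder is a row of squares. Between neighboring squares lies a \textit{hub} site, joined to the
two nearest corners of each, so there are five sites per cell. The most general flux pattern with
this period has a flux $\phi$ in the square and fluxes $\alpha$ and $\beta$ in the triangles on its
left and right. We put no phase on the vertical bonds. A hop to the right along the lower (upper)
side of a triangle or square carries plus (minus) half of its flux.

Let $h_\square$ be the Hamiltonian of an isolated square, for which
$\det(E-h_\square)=E^4-4E^2+2-2\cos\phi$. Each element of the adjugate of $E-h_\square$ is a sum
over self-avoiding paths between two corners. A path through one, two, three or four corners
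contributes its phase times $E^3-2E$, $E^2-1$, $E$ or $1$, respectively. The paths that lead from
the left hub back to itself add up to
\[
L_\alpha=2(E^3-2E)+2(E^2-1)\cos\alpha+2\cos(\alpha+\phi),
\]
and those for the right hub add up to $L_\beta$. The eight paths from one hub to the next add up to
\begin{align}
Q&=2(E^2-1)\cos\tfrac{\alpha+\beta+\phi}2+4E\cos\tfrac{\alpha-\beta}2\cos\tfrac\phi2
+2\cos\tfrac{\alpha+\beta-\phi}2\nonumber\\
&=2E^2\cos\tfrac{\alpha+\beta+\phi}2+4E\cos\tfrac{\alpha-\beta}2\cos\tfrac\phi2
+4\sin\tfrac{\alpha+\beta}2\sin\tfrac\phi2 .
\label{Q}
\end{align}
Decimating the square in the Bloch matrix gives
\begin{equation}
\det[E-H(k)]=R(E)-2Q(E)\cos k ,
\label{disp}
\end{equation}
where $R=E\det(E-h_\square)-L_\alpha-L_\beta$, that is,
\begin{equation}
R=E^5-8E^3-2(\cos\alpha+\cos\beta)(E^2-1)+(10-2\cos\phi)E-2\cos(\alpha+\phi)-2\cos(\beta+\phi).
\label{R}
\end{equation}
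At zero flux Eq.~\eqref{disp} reduces to $E(E+2)(E^3-2E^2-4E+4-4\cos k)$, as in Ref.~\cite{source}.

The flat bands, with their multiplicities, are the common roots of $R$ and $Q$. Since $Q$ has
degree at most two, there are at most two of them unless $Q$ vanishes identically. In that case all
five bands are flat and the ladder is an Aharonov-Bohm cage~\cite{vidal}. The first and last
coefficients in Eq.~\eqref{Q} vanish together exactly when
$\sin\frac{\alpha+\beta}2=\cos\frac\phi2=0$ or $\cos\frac{\alpha+\beta}2=\sin\frac\phi2=0$. In the
first case the middle coefficient is also zero. In the second it vanishes only if
$\alpha-\beta\equiv\pi$. Inserting these values in Eq.~\eqref{R} gives the following.

\medskip\noindent
\textbf{Result 5.} \textit{The ladder has at most two flat bands, except in the following two
cases, where all five bands are flat:}
\begin{align}
\phi\equiv\pi,\ \ \beta\equiv-\alpha:&\qquad (E^2-2)(E^3-6E-4\cos\alpha)=0,\label{cage}\\
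\phi\equiv0,\ \ \{\alpha,\beta\}\equiv\{0,\pi\}:&\qquad E(E^4-8E^2+8)=0 .
\end{align}

The cage in Eq.~\eqref{cage} persists for every $\alpha$. Two of its bands stay at $\pm\sqrt2$, and
the other three move with the flux according to
\[
E_j=2\sqrt2\,\cos\left[\frac13\arccos\frac{\cos\alpha}{\sqrt2}+\frac{2\pi j}3\right],
\qquad j=0,1,2 .
\]

For equal triangle fluxes, $\beta=\alpha$, the common roots can be listed explicitly. Put
\[
c=\cos\tfrac\phi2,\qquad a=E^3-6E-4\cos\alpha,\qquad b=2cE+4\cos(\alpha+\tfrac\phi2).
\]
Expansion shows that $R=(E^2-2)a-2cb$ and $2Q=(E^2-2)b-2ca$, so
\[
R\mp2Q=(E^2-2\pm2c)(a\mp b).
\]
A FB requires both products to vanish. Both quadratic factors vanish if $c=0$ and $E^2=2$, and both
cubic factors vanish if $a=b=0$. The remaining possibility is that the quadratic factor of one
product and the cubic factor of the other vanish. The roots of the quadratic factors are
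$E=2\cos y$ with $4y\equiv\phi$, and at such a root the other cubic factor equals
$-8\cos y\,[1+\cos(\alpha+y)]$. The complete list for $\beta=\alpha$ is therefore:
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline\hline
Flat band energy & Condition on the flux\\
\hline
$E=-2\cos\alpha$ & $\phi+4\alpha\equiv0$\\
$E=0$ & $\phi\equiv0$\\
$E=\pm\sqrt2$ & $\phi\equiv\pi$\\
a root of $E^3-6E=4\cos\alpha$ & $(E+2\cos\alpha)\cos\frac\phi2=2\sin\alpha\sin\frac\phi2$\\
\hline
\end{tabular}
\end{center}
The first row is the band of Ref.~\cite{source}. The last row gives three further tunable branches,
since for $\sin\alpha\neq0$ each of the three roots is flat at exactly one value of $\phi$ modulo
$2\pi$.

\subsection{Energy-flux spectrum of the two dimensional lattice}

In two dimensions a square sits at each point $(n_1,n_2)$ of $\mathbb Z^2$. It carries a triangle
on each side, and the apex of that triangle is shared with a triangle of the neighboring square.
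The plaquettes are squares and octagons. Let all triangles enclose the flux $\alpha$, with the
other fluxes arbitrary, and let $\psi$ be a CLS of energy $E$.

Call a triangle \textit{active} if $\psi$ is nonzero on at least one of its sites. Call an active
triangle \textit{exposed} if it shares a site $y$ with an inactive one. Then $\psi_y=0$, and the
difference equation at $y$ reads $H_{yx}\psi_x+H_{yx'}\psi_{x'}=0$, where $x$ and $x'$ are the other
two sites of the exposed triangle. Both amplitudes are therefore nonzero, and the triangle
contributes $H_{xx'}\psi_{x'}=-e^{\pm i\alpha}\psi_x$ to the equation at $x$. If two exposed
triangles share a site, the equation there expresses $E$ as a sum of two terms $-e^{\pm i\alpha}$.
Its real part gives $E=-2\cos\alpha$.

Such a pair always exists. Among the squares that carry an active triangle, choose one with the
largest $n_1+n_2$. Its right and upper triangles are exposed whenever they are active. If one of
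them is active, their common corner has nonzero amplitude, so both are active. If neither is
active, then the left and lower triangles are exposed whenever they are active, because they touch
the upper and right ones. At least one of them is active, and the same argument applies to their
common corner.

Next let the square flux $\phi$ and the octagon flux $\omega$ be the same in every cell. A standard
counting argument~\cite{delyon,mathai} shows that every eigenvalue then has a CLS. The projector on
its eigenspace is invariant under magnetic translations, so it has a trace $\rho>0$ per cell. The
restrictions of the eigenfunctions to an $L\times L$ block thus span a space of dimension at least
$\rho L^2$. For large $L$, a nonzero element of this space vanishes on the $O(L)$ sites within two
bonds of the outside. Extended by zero, it is a CLS. Together with Results~1 and~2 this proves the
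following.

\medskip\noindent
\textbf{Result 6.} \textit{In the square-kagom\'{e} lattice with triangle flux $\alpha$, every CLS
has the energy $-2\cos\alpha$, whatever the other fluxes. Let $\sin\alpha\neq0$, and let $\phi$ and
$\omega$ be arbitrary real numbers, the same in every cell. Then $H$ has a normalizable eigenstate
if and only if}
\begin{equation}
\phi+4\alpha\equiv0\qquad\text{or}\qquad\omega+8\alpha\equiv0 .
\end{equation}
\textit{Each condition contributes exactly one state per cell, and the flat band is isolated. If
both hold, the gap is at least $2(\sqrt2-1)|\sin\alpha|$.}
\medskip

For example, take unit bonds, equilateral triangles and a uniform flux $B$ per unit area. Then
$\alpha=\sqrt3B/4$, $\phi=B$ and $\omega=(3+\sqrt3)B$, so that
$\omega+8\alpha=3(\phi+4\alpha)=3(1+\sqrt3)B$. Apart from the fields with $\sin\alpha=0$, flat bands
occur exactly at
\[
B=\frac{2\pi j}{3(1+\sqrt3)},\qquad E=-2\cos\frac{(3-\sqrt3)\pi j}{12},\qquad j=\pm1,\pm2,\dots
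\]
They hold two states per cell if $j$ is divisible by three, and one otherwise. The number of flux
quanta per cell is $(1+\sqrt3)j/3$. It is irrational, so none of these bands occurs at a field
that admits a magnetic unit cell.

\section{Possible experimental test}
\label{expt}

Synthetic flux and Aharonov-Bohm caging have been realized in laser written wave guide
arrays~\cite{seba}, and kagom\'{e} networks with triangle flux have been proposed for
superconducting resonators~\cite{koch}. Two of our results can be tested on small samples of either
kind. In a lossless network driven at one site at the frequency corresponding to $E_\alpha$, with
no plaquette resonant, the response is confined to the plaquettes through that site. In a ladder
between matched leads, the transmission at that frequency stays equal to one when the square fluxes
are scrambled.

The clusters need not be identical. Let cluster $v$ have hopping strength $t_v$ and flux
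$\alpha_v\in(0,\pi)$, with $t_v\sin\alpha_v=\kappa$ independent of $v$. Let the site shared by $u$
and $v$ have the on-site energy $E_0+t_u\cos\alpha_u+t_v\cos\alpha_v$. Then $H-E_0=PKP^\dagger$,
where $K$ has the blocks $t_v(h_v+\cos\alpha_v)$, and Eq.~\eqref{circ} holds in each cluster with
$\bar z=e^{-i\alpha_v}$. The proofs of Results~1--3 apply at the energy $E_0$, with $\sin\alpha$
replaced by $\kappa$, and with $\ell_f\alpha$ and $N_v\alpha$ replaced by the corresponding sums of
$\alpha_v$.

\section{Summary and outlook}
\label{conclu}

At the energy $-2\cos\alpha$, a line graph with triangle flux $\alpha$ decouples into its
plaquettes. This gives the full eigenspace, the Green's function, a gap, the number of lower levels
and the transmission, for any geometry and any plaquette fluxes. The tunable band of the
square-kagom\'{e} ladder is the case in which every square is resonant. The same ladder has three
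further tunable branches and a continuous family of Aharonov-Bohm cages. The two dimensional
lattice has no flat bands other than those built from resonant squares and octagons, as long as
$\sin\alpha\neq0$.

For a general line graph we have not classified flat bands at other energies, and the ladder shows
that they can exist. We have also not treated interactions. An isolated flat band with an explicit
local basis and a known gap is a convenient starting point for that problem.

\end{document}
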